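\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title{Steklov eigenvalues on integer lattices: a dimension-free comparison with the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Steklov eigenvalues of a finite set $\Omega\subset\Z^n$ satisfy $\lambda_k(\Omega)\le C\sigma_k(\B^n)|\Omega|^{-1/n}$, where $\sigma_k(\B^n)$ are the Steklov eigenvalues of the Euclidean unit ball and $C$ is an absolute constant. This holds for $k\le|\delta\Omega|/2$, and for all $k$ if $|\Omega|\ge2^n$. It is optimal up to an absolute factor for every $n$ and $k$. In the discrete Brock inequality of Han and Hua, we remove the error term and raise the constant from order $n^{-5/2}$ to the optimal order $n$. The method also shows that each Steklov eigenvalue of a Euclidean domain is at most an absolute constant times that of the ball of equal volume.
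\end{abstract}

\maketitle

\section{Introduction}

Let $U\subset\R^n$, $n\ge2$, be a bounded smooth domain. Its Steklov eigenvalues $0=\sigma_1(U)<\sigma_2(U)\le\cdots$ are the numbers $\sigma$ for which some nonzero harmonic function satisfies $\partial_\nu u=\sigma u$ on $\partial U$. For the unit ball $\B^n$ and $j\ge1$,
\begin{equation}\label{ball}
\sigma_k(\B^n)=j\iff d_{j-1}<k\le d_j,\qquad d_j:=\binom{n+j-1}{n-1}+\binom{n+j-2}{n-1}.
\end{equation}
After Weinstock's work in the plane \cite{We}, Brock \cite{Br} proved that the ball minimizes $\sum_{i=2}^{n+1}1/\sigma_i(U)$ at fixed volume. Colbois, El Soufi and Girouard \cite{CEG} obtained $\sigma_k(U)\le C(n)k^{2/n}|\partial U|^{-1/(n-1)}$. Recently Provenzano \cite{Pr} proved
\begin{equation}\label{prov}
\sigma_k(U)\le C(n)\,k^{\frac1{n-1}}|U|^{-\frac1n},
\end{equation}
with a constant that is at least exponential in $n$.

The Steklov problem on graphs goes back to \cite{HHW,HM}. Throughout, $\Omega$ is a nonempty finite subset of the lattice graph $\Z^n$, $n\ge2$, and $\delta\Omega$ is the set of vertices outside $\Omega$ with a neighbour in $\Omega$. The Dirichlet-to-Neumann operator of $\Omega$, recalled in Section~\ref{sec:2}, has eigenvalues $0=\lambda_1(\Omega)\le\dots\le\lambda_{|\delta\Omega|}(\Omega)$. Han and Hua found the following lattice version of Brock's inequality, in which $\omega_n=|\B^n|$.

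\begin{thm}[Theorem 1.2 in \cite{HH}]\label{thm:HH}
For every finite $\Omega\subset\Z^n$,
\[
\sum_{i=2}^{n+1}\frac1{\lambda_i(\Omega)}\ge\frac{|\Omega|^{1/n}}{64n^3\omega_n^{1/n}}-\frac1{32n|\Omega|}.
\]
\end{thm}

For connected $\Omega$, Perrin \cite{Pe} proved $\lambda_2\le C(n)|\delta\Omega|^{-1/(n-1)}$, and Tschanz \cite{Ts} proved $\lambda_k\le C(n)k^{1+2/n}|\delta\Omega|^{-1/(n-1)}$. Both results hold on Cayley graphs of polynomial growth. In terms of volume they give $\lambda_k\le C(n)k^{1+2/n}|\Omega|^{-1/n}$. For $n=2$, the genus bound of Zhan and Zhou \cite{ZZ} gives $\lambda_k\le Ck/|\delta\Omega|$.

Our main result determines the best volume bound for every $k$ and $n$, up to an absolute factor. The letters $C,c$ always denote positive absolute constants; any dependence on $n$ is displayed.

\begin{thm}\label{thm:main}
Let $\Omega\subset\Z^n$ be finite and $2\le k\le|\delta\Omega|$. If $k\le|\delta\Omega|/2$ or $|\Omega|\ge2^n$, then
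\begin{equation}\label{main}
\lambda_k(\Omega)\le C\,\frac{\sigma_k(\B^n)}{|\Omega|^{1/n}}.
\end{equation}
\end{thm}

\begin{rem}
By \eqref{ball}, $\sigma_k(\B^n)\le nk^{1/(n-1)}$, and the two are comparable for $k\ge2^n$. For smaller $k$ the bound is much stronger: $\sigma_k(\B^n)$ stays bounded when $k$ is polynomial in $n$. Without either of the two conditions, \eqref{main} is false; see Example~\ref{ex}.
\end{rem}

For the eigenvalues in Theorem~\ref{thm:HH} we have explicit constants.

\begin{thm}\label{thm:brock}
Let $A_n:=\frac n{n+1}(n!)^{1/n}$, so that $A_n\ge n/e$. For every finite $\Omega\subset\Z^n$,
\[
\sum_{i=2}^{n+1}\frac1{\lambda_i(\Omega)}\ge A_n|\Omega|^{\frac1n}\max\Big\{\frac12,\ 1-4|\Omega|^{-\frac1{2n}}\Big\}.
\]
In particular, $\lambda_2(\Omega)\le2e|\Omega|^{-1/n}$.
\end{thm}

This improves Theorem~\ref{thm:HH} by a factor of at least $23n^{7/2}$. Both of our estimates have the optimal order.

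\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item[(a)] For all $n,k\ge2$ there is $\Omega\subset\Z^n$ with $|\delta\Omega|\ge2k$ and $\lambda_k(\Omega)\ge c\,\sigma_k(\B^n)|\Omega|^{-1/n}$.
\item[(b)] Every cube $\Omega=\{1,\dots,\ell\}^n$ satisfies $\lambda_k(\Omega)\ge c(n)k^{1/(n-1)}|\Omega|^{-1/n}$ for $2\le k\le|\delta\Omega|$.
\item[(c)] Every $\ell^1$-ball $\Omega$ of radius $R\ge R_0(n)$ satisfies $\lambda_2(\Omega)\ge c|\Omega|^{-1/n}$, and hence $\sum_{i=2}^{n+1}1/\lambda_i(\Omega)\le Cn|\Omega|^{1/n}$.
\end{enumerate}
\end{thm}

We do not find the best numerical constants. Nor do we prove that the sets in (a) can be taken arbitrarily large when $k$ is superpolynomial in $n$.

The proof of Theorem~\ref{thm:main} also gives the dimension-free form of \eqref{prov}.

\begin{thm}\label{thm:eucl}
Let $U\subset\R^n$ be a bounded smooth domain and $U^*$ a ball of the same volume. Then $\sigma_k(U)\le C\sigma_k(U^*)$ for all $k$.
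\end{thm}

For $k$ exponentially large in $n$ we use disjointly supported cutoff functions, as in \cite{CEG,Pr}. We centre them where $\Omega$ has a prescribed density, an idea also found in \cite{Pr,GW}. A stopping rule for the radii keeps the constants independent of $n$. For smaller $k$ we average over plane waves, following Kr\"oger \cite{Kr}. The main new step is Proposition~\ref{pro:waves}, which says that slowly varying random plane waves on a large set cannot lie close to a space of small dimension. We reduce it to one dimension by an inequality of King \cite{Ki} from quantum information theory.

Section~\ref{sec:2} contains the preliminaries. The four theorems are proved in Sections~\ref{sec:3}--\ref{sec:6}, in the order stated.

\section{Preliminaries}\label{sec:2}

We write
\[
\bar\Omega=\Omega\cup\delta\Omega,\qquad V=|\Omega|,\qquad L=V^{1/n},\qquad P=|\delta\Omega|,\qquad \|u\|_A^2=\sum_{x\in A}|u(x)|^2.
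\]
Let $E_\Omega$ be the set of edges with at least one end in $\Omega$, so that $|E_\Omega|\le2nV$. For $u:\bar\Omega\to\mathbb C$ put
\[
D(u)=\sum_{\{x,y\}\in E_\Omega}|u(x)-u(y)|^2.
\]
The harmonic extension $u_\varphi$ of a function $\varphi$ on $\delta\Omega$ is the extension minimizing $D$. The Dirichlet-to-Neumann operator is
\[
\Lambda\varphi(z)=\sum_{x\in\Omega,\,x\sim z}(\varphi(z)-u_\varphi(x)),\qquad z\in\delta\Omega.
\]
Green's formula reads $D(u_\varphi,w)=\langle\Lambda\varphi,w\rangle_{\delta\Omega}$ for all $w$.

Let $N(\lambda)$ be the number of eigenvalues that are at most $\lambda$. By the min-max principle, $N(\lambda)\ge k$ if there are $k$ functions, orthogonal both for $D$ and in $\ell^2(\delta\Omega)$, with $D(u)/\|u\|_{\delta\Omega}^2\le\lambda$. Indicators of boundary vertices are orthogonal in both senses. Their energies are at most $2n$ and sum to at most $2nV$. Hence
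\begin{equation}\label{trivial}
\lambda_P\le2n,\qquad N(4nV/P)\ge P/2.
\end{equation}

Let $\pi_i$ delete the $i$-th coordinate. The Loomis--Whitney inequality \cite{LW} states that $\prod_i|\pi_iA|\ge|A|^{n-1}$, for counting or Lebesgue measure. So for finite $A\subset\Z^n$, with edge boundary $\partial A$,
\begin{equation}\label{LW}
\max_i|\pi_iA|\ge|A|^{1-\frac1n},\qquad|\delta A|\ge2|A|^{1-\frac1n},\qquad|\partial A|\ge2n|A|^{1-\frac1n}.
\end{equation}

Let $B(y,t)$ be the closed $\ell^1$-ball in $\Z^n$, and $S_t=\{x\in\Z^n:|x|_1=t\}$. Placing a unit cube at each point gives
\begin{equation}\label{vol}
|B(y,t)|\le(2t+n)^n/n!\le\big(e(2t/n+1)\big)^n.
\end{equation}
If $x_i\neq0$, let $x^{(i)}=x-\operatorname{sgn}(x_i)e_i$. Then
\begin{equation}\label{radial}
\sum_i|x_i|=t+1\quad(x\in S_{t+1}),\qquad\sum_{(x,i):\,x^{(i)}=z}|x_i|\le t+2n\quad(z\in S_t).
\end{equation}

\begin{lem}\label{lem:proj}
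Let $\lambda>0$, and let $\F_\lambda$ be the complex span of the harmonic extensions of the eigenfunctions with eigenvalue at most $\lambda$. Every $u$ can be written as $u_0+w$ with $u_0\in\F_\lambda$, $D(w)\le D(u)$ and $\|w\|^2_{\delta\Omega}\le D(u)/\lambda$.
\end{lem}

\begin{proof}
Choose $u_0$ so that $w\perp\F_\lambda$ in $\ell^2(\delta\Omega)$. Then $D(w)\ge\lambda\|w\|_{\delta\Omega}^2$, and $D(u_0,w)=0$ by Green's formula.
\end{proof}

The next lemma is a lattice form of the Friedrichs inequality.

\begin{lem}\label{lem:fr}
For every $w$, we have $\|w\|_\Omega^2\le\frac{L^2}nD(w)+3L\|w\|^2_{\delta\Omega}$.
\end{lem}

\begin{proof}
By \eqref{LW}, each level set $A\subset\Omega$ of $|w|^2\mathbf 1_\Omega$ has $|\partial A|\ge2n|A|/L$. The coarea formula and Cauchy--Schwarz give
\[
\frac{2n}L\|w\|_\Omega^2\le\sum_{\{x,y\}\in E_\Omega}\big||w(x)|^2-|w(y)|^2\big|+2n\|w\|^2_{\delta\Omega}\le2\sqrt{nD(w)}\,\|w\|_{\bar\Omega}+2n\|w\|^2_{\delta\Omega}.
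\]
The first term on the right is at most $LD(w)+\frac nL\|w\|_{\bar\Omega}^2$. Rearrange and use $L\ge1$.
\end{proof}

\begin{lem}\label{lem:ent}
If $m$ is an integer with $2|\bar\Omega|/V\le m\le n$, then $\log P\ge\frac n{8m}\log m$.
\end{lem}

\begin{proof}
Two distinct closed unit balls in $\Z^m$ share at most two points. So if $A\subset\Z^m$ and $|A|\le m$, then $|\bar A|\ge(2m+1)|A|-2\binom{|A|}2\ge m|A|$. Fix a set $I$ of $m$ coordinates, and cut $\Omega$ into fibres by fixing the other coordinates. The fibres of size at most $m$ contain at most $|\bar\Omega|/m\le V/2$ points in total. Thus a uniform random point $x\in\Omega$ has conditional entropy $H(x_I\mid x_{I^c})\ge\frac12\log m$. The chain rule over $\lfloor n/m\rfloor$ disjoint sets $I$ gives $\log V\ge\frac n{4m}\log m$. Finally $P\ge V^{1/2}$ by \eqref{LW}.
\end{proof}

For a positive operator $M$ of finite rank, let $\|M\|_p=(\tr M^p)^{1/p}$. The Lieb--Thirring trace inequality \cite{LT} states that $\tr(WTW^*)^p\le\tr\big((W^*W)^pT^p\big)$ for matrices $W$ and $T\ge0$ and for $p\ge1$. The following lemma and its proof are due to King \cite{Ki}.

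\begin{lem}\label{lem:king}
For finitely many vectors $\psi_t$, positive operators $X_t$ of finite rank, and $p\ge1$,
\[
\Big\|\sum_t\psi_t\psi_t^*\otimes X_t\Big\|_p\le\Big\|\sum_t\|X_t\|_p\,\psi_t\psi_t^*\Big\|_p.
\]
\end{lem}

\begin{proof}
Assume all $X_t\ne0$. Let $W_0$ have columns $\|X_t\|_p^{1/2}\psi_t$, let $W=W_0\otimes I$, and let $T=\bigoplus_tX_t/\|X_t\|_p$. The left side is $\|WTW^*\|_p$. Each block of $T^p$ has trace $1$, so $\tr((W^*W)^pT^p)=\tr(W_0^*W_0)^p=\|W_0W_0^*\|_p^p$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:3}

\subsection{Large indices}\label{sec:large}
Fix an integer $r\ge1$ and put $R=8nr$. Let $v_y(t)=|\Omega\cap B(y,t)|$. We call $y\in\Z^n$ \emph{good} if
\begin{equation}\label{good}
v_y(R)\le r^n\qquad\text{and}\qquad0<v_y(10R)\le2^{10n}v_y(R+r).
\end{equation}

\begin{lem}\label{lem:local}
If $y$ is good, there is a function $u$, vanishing where $|x-y|_1\ge10R$, with $D(u)/\|u\|_{\delta\Omega}^2\le32n/r$.
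\end{lem}

\begin{proof}
Assume $y=0$. Write $v=v_0$, $\dot v(t)=|\Omega\cap S_t|$ and $b(t)=|\delta\Omega\cap B(0,t)|$. If $x\in\Omega$ then $x^{(i)}\in\bar\Omega$, so \eqref{radial} gives $(t+1)\dot v(t+1)\le(t+2n)|\bar\Omega\cap S_t|$. Summing over $t<T$ yields $T\dot v(T)\le2nv(T)+(T+2n)b(T)$. Hence
\begin{equation}\label{I1}
\dot v(T)\le\frac{v(T)}{4r}+2b(T)\qquad(T\ge R).
\end{equation}
On each coordinate line, the last point of $\Omega\cap B(0,T)$ either lies in $S_T$ or is followed by a point of $\delta\Omega\cap B(0,T)$. So \eqref{LW} gives
\begin{equation}\label{I2}
\dot v(T)+b(T)\ge v(T)^{1-1/n}.
\end{equation}

Put $T_m=R+mr$, and let $m\ge0$ be the least index with $v(T_{m+1})\le2v(T_m)$. We have $m<72n$, since otherwise $v(10R)>2^{72n-1}v(R+r)$, contrary to \eqref{good}. Thus $T_{m+1}\le10R$. Also $2v(T_m)\ge v(R+r)>0$. We claim that
\[
b(T_m)\ge v(T_m)/(8r).
\]
If $m=0$, then $v(R)^{1-1/n}\ge v(R)/r$, so \eqref{I1} and \eqref{I2} give $3b(R)\ge3v(R)/(4r)$. If $m\ge1$, summing \eqref{I1} over $T_{m-1}<T\le T_m$ gives
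\[
\tfrac12v(T_m)\le v(T_m)-v(T_{m-1})\le\tfrac14v(T_m)+2rb(T_m).
\]
The claim follows in both cases. Now take $u(x)=\min\{1,(T_{m+1}-|x|_1)_+/r\}$. Then $\|u\|^2_{\delta\Omega}\ge b(T_m)$ and $D(u)\le2nv(T_{m+1})/r^2\le4nv(T_m)/r^2$.
\end{proof}

\begin{pro}\label{pro:large}
For all $k\le P$, we have $\lambda_k\le Cnk^{1/(n-1)}/L$.
\end{pro}

\begin{proof}
Let $G$ be the set of good points and $H=\{y\in\Z^n:v_y(R)>r^n\}$. Both are finite. By \eqref{vol}, every ball of radius $81nr$ has at most $(444r)^n$ points. A point $y\in\delta H$ has $v_y(R)\le r^n<v_y(R+1)$, so it is good. Consequently $\pi_iH\subset\pi_iG$ for each $i$.

Tile $\Z^n$ by cubes $Q$ with $r^n$ points. Their diameter is at most $nr$, so $v_x(R)\ge|\Omega\cap Q|$ for $x\in Q$. At most $444^n$ of them meet a given ball of radius $10R$. Therefore
\[
\sum_{x\in\Omega}\frac{v_x(10R)}{v_x(R)}=\sum_{z\in\Omega}\ \sum_{x\in\Omega\cap B(z,10R)}\frac1{v_x(R)}\le444^nV.
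\]
So at least half of the points of $\Omega$ have $v_x(10R)\le2^{10n}v_x(R)$, and these lie in $G\cup H$. By \eqref{LW}, $|\pi_iG|\ge(V/2)^{1-1/n}$ for some $i$.

Take a maximal subset of $G$ with mutual distances greater than $20R$. The balls of radius $20R$ around its points cover $G$. By \eqref{vol} in dimension $n-1$, each projects onto at most $(1743r)^{n-1}$ points. So the subset has at least $(L/(2500r))^{n-1}$ elements. The corresponding functions from Lemma~\ref{lem:local} are orthogonal for both forms, and we get
\[
N(32n/r)\ge\big(L/(2500r)\big)^{n-1}.
\]
Put $r_0=L/(2500k^{1/(n-1)})$. If $r_0\ge1$, the choice $r=\lfloor r_0\rfloor$ gives $\lambda_k\le64n/r_0$. If $r_0<1$, the same bound follows from \eqref{trivial}.
\end{proof}

\subsection{Random plane waves}
Fix $\eps,h\in(0,1/e]$ and set
\[
a=\log\frac1{\eps h}\ge2,\qquad p=\frac a{a-1},\qquad q=\frac{800}\eps\log\frac1h\ge2a.
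\]
Let $\gamma$ be the centred Gaussian law on $\R$ with variance $2\eps$. The unit vectors $\psi_t(\xi)=e^{\mathrm it\xi}$ in $L^2(\gamma)$ satisfy $\langle\psi_t,\psi_{t'}\rangle=e^{-\eps(t-t')^2}$. Multiplication by $e^{\mathrm it_0\xi}$ is unitary and shifts the index by $t_0$.

\begin{lem}\label{lem:1d}
If $M\ge0$ has finite rank and $\|M\|_a=1$, then $\sum_{t\in\Z}\langle\psi_t,M\psi_t\rangle^q\le e^h$.
\end{lem}

\begin{proof}
Let $F(t)=\langle\psi_t,M\psi_t\rangle\in[0,1]$. The Gram matrix of $(\psi_t)_{t\in\Z}$ has norm at most $\sum_te^{-\eps t^2}\le3\eps^{-1/2}$. By Jensen's inequality,
\begin{equation}\label{tail}
\sum_tF(t)^a\le\sum_t\langle\psi_t,M^a\psi_t\rangle\le3\eps^{-1/2}.
\end{equation}
So $F$ attains its maximum, which we may assume is at $0$. Write $F^q=e^{-f}$ and put
\[
\tau=\min\{\tfrac12,\max\{f(0),h\}\}\in[h,\tfrac12].
\]

Fix $t\neq0$, and let $w=\min\{|t|,\eps^{-1/2}\}$ and $y=\eps w^2\in[\eps,1]$. We first show that
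\begin{equation}\label{decay}
F(t)^q\le\tau^{10w}.
\end{equation}
The operator $Z=(1-\tau)\psi_0\psi_0^*+\tau\psi_t\psi_t^*$ has nonzero eigenvalues $1-\eta$ and $\eta\le\frac12$, where
\[
\eta\ge\eta(1-\eta)=\tau(1-\tau)(1-e^{-2\eps t^2})\ge\tau y/3.
\]
Let $x=\frac1a\log\frac1{\tau y}\in(0,1]$. The function $(1-\eta)^p+\eta^p$ decreases on $[0,\frac12]$, and $1+1/a\le p\le2$. Hence
\[
\tr Z^p\le1-\frac{\tau y}3(1-e^{-x})\le1-\frac{\tau yx}6,\qquad\|Z\|_p\le e^{-\tau yx/12}.
\]
By H\"older's inequality, $F(0)^{1-\tau}F(t)^\tau\le(1-\tau)F(0)+\tau F(t)=\tr MZ\le\|Z\|_p$. Thus
\[
(1-\tau)f(0)+\tau f(t)\ge q\tau yx/12.
\]
The left side is at most $\tau(2f(t)+1)$, because either $f(0)\le\tau$, or $\tau=\frac12$ and $f(0)\le f(t)$.

Write $\alpha=\log\frac1\eps$, $\beta=\log\frac1h$ and $\ell=\log\frac1\tau\in[\log2,\beta]$, so that $a=\alpha+\beta$. Since $ax\ge\log2$, we have $\ell+\alpha=ax+2\log w\le3wax$. Therefore
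\[
2f(t)+1\ge\frac{qyx}{12}=\frac{800}{12}\cdot\frac{\beta\,w^2ax}{\alpha+\beta}\ge22w\,\frac{\beta(\ell+\alpha)}{\alpha+\beta}\ge22w\ell.
\]
As $2w\ell\ge1$, this gives $f(t)\ge10w\ell$, which is \eqref{decay}.

By \eqref{decay}, the terms with $0<|t|\le\eps^{-1/2}$ sum to at most $4\tau^{10}\le\tau/4$. For $|t|>\eps^{-1/2}$ we use $F^q\le F^{q/2}F^a$. By \eqref{tail} and \eqref{decay}, these terms sum to at most $3w\tau^{5w}\le\tau/4$, where $w=\eps^{-1/2}$. Finally $\tau\le\min\{\frac12,f(0)\}+h$, so
\[
\sum_tF(t)^q\le e^{-f(0)}+\tfrac12\min\{\tfrac12,f(0)\}+h\le1+h.\qedhere
\]
\end{proof}

For an integer $s\ge1$, let $\phi_\xi(x)=e^{\mathrm i\xi\cdot x/s}$, where $\xi\in\R^n$ is random with law $\gamma^{\otimes n}$. Each edge has expected energy at most $2\eps/s^2$, so
\begin{equation}\label{energy}
\E D(\phi_\xi)\le4n\eps V/s^2.
\end{equation}

\begin{pro}\label{pro:waves}
Let $X\subset\Z^n$ be finite and nonempty. If a subspace $\F\subset\ell^2(X)$ satisfies $\E\dist^2(\phi_\xi,\F)\le|X|/2$, then
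\[
\log\dim\F\ge a\Big(\frac1q\log\frac{|X|}{(se^h)^n}-1\Big).
\]
\end{pro}

\begin{proof}
Let $\kappa=(se^h)^{1/q}$ and $q'=q/(q-1)$. Applying Lemma~\ref{lem:1d} to each residue class modulo $s$ gives $\sum_{t\in\Z}\langle\psi_{t/s},M\psi_{t/s}\rangle^q\le\kappa^q\|M\|_a^q$. By duality, every finitely supported $\mu\ge0$ on $\Z$ satisfies
\[
\Big\|\sum_t\mu(t)\psi_{t/s}\psi_{t/s}^*\Big\|_p\le\kappa\|\mu\|_{\ell^{q'}}.
\]
Let $\Psi_x=\psi_{x_1/s}\otimes\dots\otimes\psi_{x_n/s}$. Group the terms by the first coordinate and apply Lemma~\ref{lem:king}. By induction on $n$, every finitely supported $\mu\ge0$ on $\Z^n$ satisfies
\[
\Big\|\sum_x\mu(x)\Psi_x\Psi_x^*\Big\|_p\le\kappa^n\|\mu\|_{\ell^{q'}}.
\]
Take $\mu=\mathbf 1_X/|X|$. The operator $\Gamma=|X|^{-1}\E\,\phi_\xi\phi_\xi^*$ on $\ell^2(X)$ is the Gram matrix of the vectors $|X|^{-1/2}\Psi_x$. So it has the same nonzero eigenvalues as $\sum_x\mu(x)\Psi_x\Psi_x^*$. If $\Pi$ is the orthogonal projection onto $\F$, then
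\[
\tfrac12\le\tr\Pi\Gamma\le\|\Pi\|_a\|\Gamma\|_p\le(\dim\F)^{1/a}\kappa^n|X|^{-1/q}.
\]
Taking logarithms proves the proposition.
\end{proof}

\subsection{Small indices}

\begin{pro}\label{pro:small}
If $1\le j\le10^{-9}n$, then $N(Cj/L)\ge\min\{(n/j)^{2j},P/2\}$.
\end{pro}

\begin{proof}
\emph{Case 1: $L\ge4$.} Take $X=\Omega$ and
\[
s=\lfloor L/4\rfloor\ge L/8,\qquad h=1/e,\qquad\eps=4000j/n,\qquad\lambda=3072n\eps/L.
\]
By Lemmas~\ref{lem:proj} and \ref{lem:fr} and by \eqref{energy}, in $\ell^2(\Omega)$ we have
\[
\E\dist^2(\phi_\xi,\F_\lambda)\le\Big(\frac{L^2}n+\frac{3L}\lambda\Big)\frac{256n\eps V}{L^2}=\Big(256\eps+\frac14\Big)V\le\frac V2.
\]
Since $|X|\ge(4s)^n$, we have $\log(|X|/(se^h)^n)\ge n$. Also $n/q=5j$ and $a\ge\frac12\log(n/j)$. Proposition~\ref{pro:waves} gives
\begin{equation}\label{count}
\log N(\lambda)\ge a(5j-1)\ge2j\log(n/j).
\end{equation}

\emph{Case 2: $L<4$.} It suffices to prove the bound for $N(Cj)$. By \eqref{LW}, $\theta:=P/V>1/2$. So $m:=\lceil2+2\theta\rceil$ satisfies $4\le m\le8\theta$. Put $\eps=2\cdot10^5jm/n$. If $\eps>1/e$, then $4nV/P\le32n/m\le Cj$, and \eqref{trivial} applies.

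Otherwise $m\le n$. Take $X=\delta\Omega$, $s=1$, $h=1/(16m)$ and $\lambda=8n\eps/\theta\le Cj$. By Lemma~\ref{lem:proj} and \eqref{energy}, in $\ell^2(\delta\Omega)$ we have
\[
\E\dist^2(\phi_\xi,\F_\lambda)\le4n\eps V/\lambda=P/2.
\]
Lemma~\ref{lem:ent} gives $\log(Pe^{-hn})\ge\frac n{16m}\log m$, while $q\le2400\eps^{-1}\log m$. Hence $\frac1q\log(Pe^{-hn})\ge5j$. Moreover $a=\log\frac n{12500j}\ge\frac12\log(n/j)$. So Proposition~\ref{pro:waves} gives \eqref{count} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $j=\sigma_k(\B^n)$. By \eqref{ball}, $k\le2\binom{n+j-1}{n-1}$. If $j>10^{-9}n$, then
\[
k^{1/(n-1)}\le2e\Big(1+\frac j{n-1}\Big)\le\frac{Cj}n,
\]
and Proposition~\ref{pro:large} applies. If $j\le10^{-9}n$, then
\[
k\le2(2en/j)^j\le(n/j)^{2j}\le2^{n-1}.
\]
When $V\ge2^n$, \eqref{LW} gives $P\ge2^n$. So $k\le P/2$ under either hypothesis, and Proposition~\ref{pro:small} applies.
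\end{proof}

\section{The proof of Theorem~\ref{thm:brock}}\label{sec:4}

Let $o$ be the barycentre of $\delta\Omega$, and let $E_i$ be the set of edges of $E_\Omega$ parallel to $e_i$. As in \cite{Br,HH}, we use the functions $u_i=(x_i-o_i)/\sqrt{|E_i|}$. They are orthonormal for $D$ and have mean zero on $\delta\Omega$. The variational principle for reciprocal sums \cite[Section 2]{HH} gives
\[
\Sigma:=\sum_{i=2}^{n+1}\frac1{\lambda_i}\ge\sum_{i=1}^n\|u_i\|_{\delta\Omega}^2\ge\frac I{\max_i|E_i|},\qquad I:=\sum_{z\in\delta\Omega}\sum_{i=1}^n(z_i-o_i)^2.
\]
Note that $|E_i|\le2V$ and $|E_i|\le|\bar\Omega|$.

For finite $A\subset\Z^n$, let $\hat A=A+[-\frac12,\frac12]^n$. Among sets of given volume, $\int|x-o|_1\,dx$ is smallest for the $\ell^1$-ball centred at $o$. That ball has volume $(2R)^n/n!$ when its radius is $R$, so
\begin{equation}\label{bath}
2\int_{\hat A}|x-o|_1\,dx\ge A_n|A|^{1+1/n}.
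\end{equation}
Consider a line in direction $e_i$ that meets $\bar\Omega$. The first and last points of $\bar\Omega$ on it belong to $\delta\Omega$. Let $\alpha\le\beta$ be their $i$-th coordinates.

If the line meets $\Omega$, then $\alpha<\beta$ and $\int_\alpha^\beta2|t-o_i|\,dt\le(\alpha-o_i)^2+(\beta-o_i)^2$. Sum over these lines and over $i$, and use \eqref{bath} with $A=\Omega$. This gives $I\ge A_nVL$, and so $\Sigma\ge A_nL/2$.

For every line meeting $\bar\Omega$, including those with $\alpha=\beta$,
\[
\int_{\alpha-1/2}^{\beta+1/2}2|t-o_i|\,dt\le\sum_{t\in\{\alpha,\beta\}}(|t-o_i|+1)^2.
\]
Sum again, and use Minkowski's inequality and \eqref{bath} with $A=\bar\Omega$. This gives $(\sqrt I+\sqrt{nP})^2\ge A_n|\bar\Omega|^{1+1/n}$. Dividing by $|\bar\Omega|$, we obtain $\sqrt\Sigma\ge\sqrt{A_nL}-\sqrt n$. Since $n!\ge((n+1)/e)^n$, we have $A_n\ge n/e$. Hence $\Sigma\ge A_nL(1-2\sqrt{e/L})\ge A_nL(1-4L^{-1/2})$.

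The bound on $\lambda_2$ follows from $\Sigma\le n/\lambda_2$. \qed

\section{The proof of Theorem~\ref{thm:sharp}}\label{sec:5}

We use the other half of the min-max principle: if $D(u)\ge\lambda\|u\|^2_{\delta\Omega}$ on a subspace of codimension $M$, then at most $M$ eigenvalues are smaller than $\lambda$.

\begin{proof}[Proof of (b)]
Let $1\le r\le\ell$. Cover the layer of thickness $r$ along each face by $\lceil\ell/r\rceil^{n-1}$ subcubes of side $r$, with overlap at most $2^{n-1}$. The total number of subcubes is $M(r)\le2n(2\ell/r)^{n-1}$, and $M(\ell)=1$. On a path $x_0,\dots,x_r$ entering the cube perpendicularly from $x_0\in\delta\Omega$,
\[
u(x_0)^2\le\frac2r\sum_{t=1}^ru(x_t)^2+2r\sum_{t=1}^r(u(x_t)-u(x_{t-1}))^2.
\]
The Poincar\'e constant of a subcube is at most $r^2$. So if $u$ has mean zero on every subcube, then $\|u\|^2_{\delta\Omega}\le C(n)rD(u)$.

Choose the least $r$ with $M(r)<k$. Then $\lambda_k\ge c(n)/r$. Either $r=1$ and $k\le P=2n\ell^{n-1}$, or $k\le M(r-1)$. In both cases $k\le2n(4\ell/r)^{n-1}$, which proves (b).
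\end{proof}

\begin{proof}[Proof of (a)]
For $n\le8$, use (b) with $\ell$ large. For $k<n$, take $\Omega=\{0\}$, which has $\lambda_2=\dots=\lambda_{2n}=1$. So let $n\ge9$ and $k\ge n$. Let $t\ge1$ be the largest integer with $|S_t|\le2k$, and put $\mu=\min\{t,n\}$.

First consider $B(0,t-1)$, whose boundary is $S_t$. A point $z\in S_t$ has $d(z)$ neighbours in $S_{t-1}$, where $d(z)$ is its number of nonzero coordinates. A point $x\in S_{t-1}$ has $d^+(x)\ge n$ neighbours in $S_t$. Keeping only the edges between these spheres and minimizing over each $u(x)$ gives
\[
D(u)\ge\sum_{z\in S_t}d(z)u(z)^2-\sum_{x\in S_{t-1}}\frac1{d^+(x)}\Big(\sum_{z\in S_t,\,z\sim x}u(z)\Big)^2.
\]
The trace of the second form relative to the first is at most $|S_t|/n$. So $D(u)\ge\frac12\sum_z d(z)u(z)^2$ on a subspace of codimension at most $2|S_t|/n$.

The number of $z\in S_t$ with $d(z)=d$ is $a_d=2^d\binom nd\binom{t-1}{d-1}$. For $1\le d\le\mu/8$ we have $a_{d+1}/a_d=\frac{2(n-d)(t-d)}{d(d+1)}\ge49$. So at most $|S_t|/49$ points have $d(z)\le\mu/8$, and we also require $u$ to vanish there. Since $\frac2n+\frac1{49}<\frac14$, fewer than $|S_t|/4$ eigenvalues of $B(0,t-1)$ are smaller than $\mu/16$.

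Let $\Omega$ be a union of $\lceil2k/|S_t|\rceil$ distant translates of $B(0,t-1)$. Then $2k\le P\le4k$, so $\lambda_k(\Omega)\ge\mu/16$. Also $L\ge\max\{1,t/n\}$, whence $\lambda_k(\Omega)L\ge t/16$.

It remains to compare $t$ with $j=\sigma_k(\B^n)$. Encode each of the first $n-1$ coordinates of a point of $S_{t+1}$ by $2|x_i|$ or $2|x_i|-1$ according to its sign, and record the sign of $x_n$. With \eqref{ball} this gives
\[
2\binom{n+j-2}{n-1}<2k<|S_{t+1}|\le2\binom{n+2t+1}{n-1}.
\]
Thus $j\le2t+2\le4t$.
\end{proof}

\begin{proof}[Proof of (c)]
Let $\Omega=B(0,R)$ and let $u$ be real. Multiply the inequality $u(x)^2\le u(x^{(i)})^2+2|u(x)||u(x)-u(x^{(i)})|$ by $|x_i|$, and sum over $i$ and $x\in\bar\Omega$. By \eqref{radial} and Cauchy--Schwarz,
\[
(R+1)\|u\|_{\delta\Omega}^2\le2n\|u\|_\Omega^2+2(R+1)\|u\|_{\bar\Omega}\sqrt{D(u)}.
\]
Hence
\begin{equation}\label{trace}
\|u\|_{\delta\Omega}^2\le\frac{3n}R\|u\|^2_{\bar\Omega}+\frac RnD(u).
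\end{equation}

Sodin \cite{So} proved that the uniform measure on the unit $\ell^1$-ball of $\R^n$ has Cheeger constant at least $cn$. So $K=\{x\in\R^n:|x|_1\le R-n\}$ has Poincar\'e constant at most $C(R/n)^2$. Every lattice cell meeting $K$ has its vertices in $\Omega$. The cellwise multilinear interpolant $\tilde u$ of $u$ satisfies $\int_K|\nabla\tilde u|^2\le D(u)$, by Jensen's inequality.

Suppose $\int_K\tilde u=0$, which is one linear condition on $u$. If $|x|_1\le R-2n$, then the cell $x+[0,1]^n$ lies in $K$, and $u(x)^2$ is at most $2\int_{x+[0,1]^n}\tilde u^2$ plus $C(n)$ times the energy of $u$ on that cell. Every other vertex of $\bar\Omega$ is joined to $\delta\Omega$ by at most $2n+1$ edges of $E_\Omega$. Therefore
\[
\|u\|_{\bar\Omega}^2\le C(R/n)^2D(u)+C(n)\big(D(u)+\|u\|^2_{\delta\Omega}\big).
\]
For $R\ge R_0(n)$, inserting this in \eqref{trace} gives $\|u\|_{\delta\Omega}^2\le C(R/n)D(u)$. Since $L\ge R/n$, we get $\lambda_2\ge c/L$.
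\end{proof}

\begin{exa}\label{ex}
Let $\Omega=S_1$, so that $\delta\Omega=\{0\}\cup S_2$ and $P=2n^2+1$. The harmonic extension of $\mathbf 1_{\{0\}}$ equals $1/(2n)$ on $\Omega$. Hence $\lambda_P\ge\langle\Lambda\mathbf 1_{\{0\}},\mathbf 1_{\{0\}}\rangle=2n-1$. But $\sigma_P(\B^n)\le3$ for large $n$. So \eqref{main} can fail for the top eigenvalue of a small set.
\end{exa}

\section{The proof of Theorem~\ref{thm:eucl}}\label{sec:6}

Let $\rho$ be the radius of $U^*$, so that $\sigma_k(U^*)=\sigma_k(\B^n)/\rho$. Recall that $2/\sqrt n\le\omega_n^{1/n}\le5/\sqrt n$. Now $D(u)=\int_U|\nabla u|^2$, and $N$ counts the $\sigma_k(U)$. As at the end of Section~\ref{sec:3}, it suffices to prove
\begin{equation}\label{two}
\sigma_k(U)\le Cnk^{\frac1{n-1}}/\rho\quad(k\ge1),\qquad N(Cj/\rho)\ge(n/j)^{2j}\quad(1\le j\le10^{-9}n).
\end{equation}

For the first estimate, we follow Section~\ref{sec:large} with Euclidean balls and any real $r>0$. Put $R=8nr$ and $\Theta=\omega_n(nr)^n$. Define good points by \eqref{good}, with $\Theta$ in place of $r^n$. Let $v(t)=|U\cap B(y,t)|$, and let $b(t)$ be the area of $\partial U\cap B(y,t)$. For almost every $t$, the divergence theorem for the field $x-y$ and the isoperimetric inequality give
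\[
v'\le nv/t+b,\qquad v'+b\ge n\omega_n^{1/n}v^{1-1/n}.
\]
For good $y$, choose $m$ as in Lemma~\ref{lem:local}. If $m=0$, combine the two inequalities and let $t\uparrow R$. If $m\ge1$, integrate the first over $[T_{m-1},T_m]$. In both cases $b(T_m)\ge v(T_m)/(8r)$. The radial cutoff has energy at most $2v(T_m)/r^2$, so its Rayleigh quotient is at most $16/r$.

Boundary points of $H=\{y:v_y(R)>\Theta\}$ are good, because they have $v_y(R)=\Theta$ and $v_y(10R)\le80^n\Theta$. Cubes of volume $\Theta$ have diameter at most $5nr$, so at most $85^n$ cubes of such a tiling meet a ball of radius $10R$. As in Proposition~\ref{pro:large}, it follows that $|G\cup H|\ge|U|/2$ and that $|\pi_iG|\ge(|U|/2)^{1-1/n}$ for some $i$. Hence
\[
N(16/r)\ge\frac{(|U|/2)^{1-1/n}}{\omega_{n-1}(20R)^{n-1}}\ge\Big(\frac{c\rho}{nr}\Big)^{n-1}.
\]
Taking $r=c\rho/(nk^{1/(n-1)})$ proves the first estimate in \eqref{two}.

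For the second, scale $U$ so that $|U|=6^n$. Then $\rho\le3\sqrt n$. The isoperimetric inequality and the coarea formula give $\frac n\rho\int_U|w|^2\le2\int_U|w||\nabla w|+\int_{\partial U}|w|^2$, and so
\[
\int_U|w|^2\le\frac{4\rho^2}{n^2}D(w)+\frac{2\rho}n\int_{\partial U}|w|^2.
\]
Take $s=1$, $h=1/e$, $\eps=4000j/n$ and $\lambda=32\rho\eps\le Cj/\rho$. Lemma~\ref{lem:proj} holds on $U$ with the same proof, and $\E D(\phi_\xi)=2n\eps|U|$. Thus in $L^2(U)$,
\[
\E\dist^2(\phi_\xi,\F_\lambda)\le(72\eps+\tfrac18)|U|\le|U|/4.
\]
For $y\in[0,1)^n$ let $X_y=U\cap(y+\Z^n)$. Then
\[
\int_{[0,1)^n}\Big(|X_y|-2\,\E\dist_{\ell^2(X_y)}^2(\phi_\xi,\F_\lambda)\Big)dy\ge|U|/2.
\]
So some $X_y$ has at least $|U|/2\ge4^n$ points and, after translation by $-y$, satisfies the hypothesis of Proposition~\ref{pro:waves}. The computation \eqref{count} now gives the second estimate in \eqref{two}. \qed

\end{document}
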